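# Lemke-Howson Solutions and Equilibrium Selection are PSPACE-Complete in Games of Rank One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is PSPACE-complete to find any Lemke-Howson solution of a two-player game whose payoff matrices sum to a matrix of rank one, although an equilibrium of such a game can be found in polynomial time. This strengthens a theorem of Goldberg, Papadimitriou and Savani to the least possible rank. Hardness holds for nondegenerate games that are zero-sum outside a $2\times2$ block and have exactly three equilibria, all supplied with the input. For the Harsanyi-Selten tracing procedure, a single cell that is not zero-sum suffices. If degenerate games are allowed, both problems remain PSPACE-complete in rank one when the payoffs come from a fixed finite set of integers.

## 1 Introduction

To predict the outcome of a game by a Nash equilibrium, one has to find the equilibria and choose among them. Path-following methods do both at once. The Lemke-Howson algorithm [14] and the tracing procedure of Harsanyi and Selten [11] each start from an artificial situation and move continuously until they reach an equilibrium. Lemke-Howson paths can be exponentially long [16]. Goldberg, Papadimitriou and Savani [9] proved that the endpoints of both methods are PSPACE-complete to compute, by whatever means. For Lemke-Howson, this holds even if one may choose the label that is dropped.

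The games of [9] are built from those that show equilibrium computation to be PPAD-complete [4, 5]. They therefore do not separate the difficulty of choosing from the difficulty of finding. Does selection become easy when the equilibria are easy to find, or when there are only a few and all are known?

A natural place to ask this is the hierarchy of Kannan and Theobald [13], in which the *rank* of a game $(A,B)$ is the rank of $A+B$. A nondegenerate game of rank 0 has one equilibrium, given by linear programming. In rank 1, Adsul, Garg, Mehta, Sohoni and von Stengel [3] find an equilibrium in polynomial time. In rank 3 the problem is already PPAD-hard, as shown by Mehta [15]. To our knowledge, the results of [9] have not been extended to any fixed rank.

**Our results.** *Equilibrium selection is PSPACE-complete already in rank one.* From a quantified Boolean formula we construct a nondegenerate game of rank 1, together with a list of all three of its equilibria. All Lemke-Howson paths end at the same equilibrium, and which one it is tells us whether the formula is true (Theorem 1). The two candidates are arbitrarily close to two different pure profiles, so approximating the endpoint is equally hard. The matrix $A+B$ vanishes outside a $2\times2$ block. In a variant of rank 2, it has only two nonzero entries.

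These parameters are best possible. A nondegenerate game with fewer than three equilibria has just one, and a pure equilibrium is always a Lemke-Howson solution. If the nonzero entries of $A+B$ lie in one row or one column, then a Lemke-Howson solution can be found in polynomial time with an NP oracle (Proposition 2).

For the linear tracing procedure, one nonzero entry of $A+B$ is enough. A single game is hard for all priors whose probabilities exceed a prescribed, possibly exponentially small, bound (Theorem 2). Finally, large numbers are not the cause of the hardness. At the price of degeneracy, both problems are PSPACE-complete for games of rank 1 with integer payoffs bounded by an absolute constant (Theorem 3).

Theobald [17] asked whether the union of the Lemke-Howson graphs over all labels can be disconnected in rank 1. In our games it is, and deciding which equilibrium lies in the component of the starting point is PSPACE-hard. Our results parallel those for the simplex method [2, 6], which solves a problem in P but whose behaviour is PSPACE-complete to predict. They complement the recent work of Ghosh, Goldberg and Hollender [7] on games with a unique equilibrium, where all the difficulty lies in finding it.

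**Outline of the paper.** Section 2 recalls the two methods and describes our approach. Section 3 encodes a formula in a function of two real variables, and Section 4 turns this function into a game. Sections 5 and 6 treat the Lemke-Howson algorithm and the tracing procedure. Section 7 reduces the payoffs to constant size. A perturbation lemma is proved in the Appendix.

## 2 Preliminaries

### 2.1 Games and paths

A *profile* is a pair of mixed strategies. A pure strategy is *played* if it has positive probability. Its *regret* is the amount by which its payoff falls short of that of a best response. An equilibrium is *quasi-strict* if every pure best response is played. A game is *nondegenerate* if no mixed strategy has more pure best responses than the size of its support.

A *label* is a pure strategy $k$ of either player. A profile is a *$k$-almost equilibrium* if every played strategy other than $k$ is a best response. We use two standard facts about the Lemke-Howson algorithm with dropped label $k$; see [14, 18].

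- After its first two pivots, and after normalization, the algorithm follows a continuous path of $k$-almost equilibria from a pure profile, in which $k$ is played, to an equilibrium. This also holds in degenerate games with the lexicographic rule.
- In a nondegenerate game, no other equilibrium is connected to this path through $k$-almost equilibria.

The endpoint of such a path, for any $k$, is a *Lemke-Howson solution*.

The linear tracing procedure starts from a profile $\pi$, the *prior*. A *tracing path* is a continuous path of pairs $(t,\sigma)$ with $t\in[0,1]$, leading from $t=0$ to $t=1$, such that both strategies in the profile $\sigma$ are best responses to the *blended profile* $(1-t)\pi+t\sigma$. The parameter $t$ need not be monotone. Such a path exists, and it ends at an equilibrium. The survey [12] describes algorithms that follow it.

Both methods can be carried out in polynomial space [9], so only hardness needs proof. We reduce from the PSPACE-complete problem of deciding whether a quantified Boolean formula $\Phi$ is true.

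### 2.2 Our approach

A game of rank 1 is a parameterized linear program whose parameter is fed back from its own solution [3]. A linear program with geometrically decreasing costs can evaluate a circuit [15]. We therefore have one feedback variable $p$, and a homotopy supplies a second variable $s$.

Two dimensions are enough. Goldberg [8] showed that path following in the plane is PSPACE-complete, and Adler, Daskalakis and Demaine [1] showed the same for finding the winner on a succinctly described Hex board. Section 3 gives a continuous version of their idea, in which the formula determines a barrier in the $(p,s)$-plane.

The main work is to make every Lemke-Howson path respect this barrier. The dropped label is a fault that can occur anywhere in the linear program. From [9] we take the ideas of using several copies of the computation and of driving them by a signal that falls continuously along the path. Here, however, all copies must share one feedback variable, and the feedback mechanism and the signal can themselves be faulty.

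Our signal $s$ is a single strategy, the *alarm*, which slightly relaxes every constraint of the program. While $s\le1$, everything we need outside the copies follows from primal and dual feasibility, which the dropped label does not disturb. Complementary slackness is needed only inside the copies, and it fails in at most one of them.

## 3 From Quantified Formulas to a Barrier in the Plane

**Definition 1.** A *circuit* has real inputs $p,s$ and gates $z_i=\max(0,\ell_i)$ for $i=1,\dots,n$. Each $\ell_i$ is an affine function of $p,s,z_1,\dots,z_{i-1}$ with dyadic rational coefficients. We require that $\ell_1=1-s$, that $s$ occurs in no other $\ell_i$, and that $\ell_n=2-z_{n-1}$. The circuit computes $g(p,s)=z_n-1\in[-1,1]$.

**Lemma 1.** *From $\Phi$ one can construct in polynomial time a circuit with the following properties, where $\mathcal R=[-2,2]\times[0,1]$.*

1. *The solutions of $g(p,0)=p$ are $p=-1,0,1$. At these three inputs no $\ell_i$ vanishes.*
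2. *If $\Phi$ is true, then $\mathcal R$ contains a path from its left side to a point $(p_0,0)$ with $p_0\ge1/40$, along which $g=1$ and $p\le1/4$.*
3. *If $\Phi$ is false, then $\mathcal R$ contains a path from its right side to a point $(p_0,0)$ with $p_0\le-1/40$, along which $g=-1$ and $p\ge-1/4$.*

We call this path the *barrier*.

*Proof.* Let $\Phi=\mathsf Q_1\xi_1\cdots\mathsf Q_m\xi_m\,\phi$, with truth values $\pm1$. Let $f_m(u,v;\xi_1,\dots,\xi_m)$ be obtained from $\phi$ by replacing AND, OR and NOT with min, max and negation. It does not depend on $u,v$. For $i=m,\dots,1$, and with $\xi=(\xi_1,\dots,\xi_{i-1})$, put

$$
f_{i-1}(u,v;\xi)=
\begin{cases}
\max\{3-8|v|,\ f_i(u,\,4|v|-3;\ \xi,4v)\}&\text{if }\mathsf Q_i=\forall,\\
\min\{8|u|-3,\ f_i(4|u|-3,\,v;\ \xi,4u)\}&\text{if }\mathsf Q_i=\exists.
\end{cases}
$$

Each level calls the next one once, so $f_0$ is computed by $O(|\Phi|)$ max, min and affine operations.

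A *vertical crossing* is a path in the strip $|u|\le1$ along which $v$ runs from $-\infty$ to $+\infty$. Horizontal crossings are defined symmetrically. Fix truth values $\bar\xi_1,\dots,\bar\xi_i$. We claim that if the remaining formula is true, then there is a vertical crossing on which $f_i\ge1$ for all real $\xi$ with $\bar\xi_j\xi_j\ge1$ for $j\le i$. If it is false, then there is a horizontal crossing on which $f_i\le-1$ for all such $\xi$.

The claim is clear for $i=m$. Assume it for $i$, and let $\mathsf Q_i=\forall$.

- Suppose both values $\bar\xi_i=\pm1$ give true formulas. Take each of the two vertical crossings from its last visit to height $-2$ onwards, and apply the map $(u,v)\mapsto(u,\pm(v+3)/4)$. On the images we have $\pm4v\ge1$, and hence $f_{i-1}\ge1$. Their endpoints lie at heights $\pm1/4$. Join them by a segment, on which $3-8|v|\ge1$.
- Suppose one value gives a false formula. The corresponding map sends its horizontal crossing into the region $1/2\le|v|\le1$. There both arguments of the maximum are at most $-1$.

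The existential case is symmetric, and the claim follows.

Now put $u=20p-3/2$ and $v=50-100z_1$, so that $v=100s-50$ on $\mathcal R$. Define

$$
G=\max\{-2v-3,\ f_0(u,v)\},\qquad F=\max\{2v-3,\ \min\{40p,\ G\}\}.
$$

If $\Phi$ is true, take a piece of the vertical crossing that joins heights $-50$ and $2$ and stays between them. On it $1/40\le p\le1/8$ and $F\ge1$. Continue to the left along $v=2$, where also $F\ge1$.

If $\Phi$ is false, take a piece of the horizontal crossing that joins the lines $p=2$ and $p=-1/40$ and stays between them. On it $F\le-1$. Continue down the line $p=-1/40$ to $v=-50$, where also $F\le-1$.

Since $\max(a,b)=a+\max(0,b-a)$, and similarly for min, we can write $G$ as an affine function of $p$ and gates $z_1,\dots,z_{n-4}$. The last four gates are given by

$$
\ell_{n-3}=40p-G,\quad \ell_{n-2}=2v-3-40p+z_{n-3},\quad \ell_{n-1}=1-2F,\quad \ell_n=2-z_{n-1},
$$

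where $F=40p-z_{n-3}+z_{n-2}$. Thus $g$ is $2F$ truncated to $[-1,1]$.

For $i=2,\dots,n-4$ in turn, add to $\ell_i$ one of $0,\zeta,2\zeta,3\zeta$, chosen so that $\ell_i\ne0$ at the three inputs $(-1,0),(0,0),(1,0)$. For a suitable inverse-exponential dyadic $\zeta$, this changes $G$ and $F$ by at most $1/2$ everywhere. So properties 2 and 3 hold.

For $s=0$ and $|p|\le2$ we have $G\ge96$ and $2v-3=-103$. Hence $\ell_{n-3}$ and $\ell_{n-2}$ are negative, and $F=40p$. So $g(p,0)$ is $80p$ truncated to $[-1,1]$, and property 1 follows. ∎

## 4 From Circuits to Games of Rank One

### 4.1 Definitions and notation

**Notation.** Let $K\ge4$ be a power of 2 that bounds the sum of the absolute values of all coefficients, including constant terms, of all the $\ell_i$. Put $c_i=(4K)^{n+1-i}$. Let $\epsilon\le1/8$ be a power of $1/2$, and let $W$ be a power of 2, with polynomially many bits, such that

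$$W\ge100\max\{(4K)^{n+1},\,1/\epsilon\}.$$

Put

$$
P=1+\epsilon,\quad \kappa=W^{-1},\quad \theta=W^{-2},\quad \eta=W^{-3},\quad M=W^{13},\quad H=W^{16}.
$$

The game $\mathcal G$ has two further parameters, $\omega\in\{0,1\}$ and $S\in\{M,H\}$. The case of rank 1 is $\omega=1$. The value $S=H$ is used only in Section 7.

The row player controls a number $p$ and a vector $x$ of nonnegative *variables*. These are the alarm $s$, four variables $v_\pm,o_\pm$, and four copies $z^k=(z_1^k,\dots,z_n^k)$ of the gates, $k=1,\dots,4$. Write

$$
c(x)=v_++v_-+o_++o_-+\sum_{i,k}c_iz_i^k,\qquad Z=\tfrac14\sum_kz_n^k,
$$

$$
\lambda_+=o_+-\omega o_-,\qquad \lambda_-=o_--\omega o_++\omega(4+\kappa).
$$

The column player controls a number $q$ and a vector $y$ of nonnegative *multipliers*, whose sum we denote by $|y|$. Each multiplier $y_j$ belongs to a constraint $h(y_j)\le0$:

| Multiplier | $h$ | Purpose |
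|---|---|---|
| $w_i^k$ | $\ell_i(p,s,z^k)-z_i^k$ | gate $i$ of copy $k$ |
| $\chi^k$ | $z_n^k-2-\kappa$ | bounds the output of copy $k$ |
| $a_+$ | $1+Z-\lambda_+$ | passes the output to $o_\pm$ |
| $a_-$ | $3-Z-\lambda_-$ | passes the output to $o_\pm$ |
| $b_+$ | $\lambda_+-2-p$ | feeds $o_\pm$ back to $p$ |
| $b_-$ | $\lambda_--2+p-2\kappa$ | feeds $o_\pm$ back to $p$ |
| $\rho$ | $\eta^2c(x)-1$ | bounds the variables |

Put $E(y_j)=h(y_j)-\eta s$ and $E(q)=p-\frac12-v_++v_-$, and let

$$
U=Wp+Ws+c(x)+qE(q)+\sum_jy_jE(y_j),
$$

$$
V=b_+(o_+-\omega o_-)+b_-(o_--\omega o_+).
$$

The column player receives $U$, and the row player pays $U-V$.

The pure strategies of the row player are the *upper anchor* $(p,x)=(P,0)$, the *lower anchor* $(-P,0)$, and one strategy for each variable. The strategy for a variable sets that variable to its *scale*, and sets $p$ and all other variables to 0. The column player likewise has two anchors $(q,y)=(\pm P,0)$ and one strategy for each multiplier. The scales are:

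- $H$ for $s$;
- $M/c_i$ for $z_i^k$;
- $S$ for $o_\pm$ and $b_\pm$;
- $M$ for all other variables and multipliers.

The payoffs are affine in each player's coordinates, and each player's pure strategies are affinely independent. We may therefore identify a mixed strategy with its mean, $(p,x)$ or $(q,y)$. The probability of a non-anchor is its coordinate divided by its scale.

The two payoffs sum to $V$. Hence $A+B$ vanishes outside rows $o_\pm$ and columns $b_\pm$, where it equals

$$
S^2\begin{pmatrix}1&-\omega\\-\omega&1\end{pmatrix}.\tag{1}
$$

Let $D(\cdot)$ denote the partial derivatives of $U-V$ in the row player's coordinates, and put $T_0=1+\eta^2\rho$. Then

$$
\begin{aligned}
D(v_\pm)&=T_0\mp q, & D(s)&=W-\eta|y|-\textstyle\sum_kw_1^k,\\
D(o_\pm)&=T_0-a_\pm+\omega a_\mp, & D(p)&=W+q-b_++b_-+\textstyle\sum_{i,k}w_i^k\,\partial\ell_i/\partial p,\\
D(z_i^k)&=T_0c_i-w_i^k+R_i^k,
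\end{aligned}
$$

where $R_i^k=\sum_{j>i}w_j^k\,\partial\ell_j/\partial z_i$ for $i<n$, and $R_n^k=\chi^k+(a_+-a_-)/4$.

The *score* of a pure strategy is its payoff minus the average payoff of the same player's two anchors. The upper and lower row anchors have scores $-PD(p)$ and $PD(p)$. The upper and lower column anchors have scores $PE(q)$ and $-PE(q)$. A variable scores $-D$ times its scale, and a multiplier scores $E$ times its scale. Since $|D(p)|\le W+2+K|y|$ and $|E(q)|\le2+c(x)$,

$$
c(x),|y|\le W^7\quad\Longrightarrow\quad\text{all anchor scores lie in }[-W^8,W^8].\tag{2}
$$

Call an anchor *heavy* if its probability exceeds $\epsilon/5$.

**Observation 1.** If the row player's non-anchors have total probability $m$, then his anchors have probabilities $(1-m\pm p/P)/2$. Suppose $m\le1/W$. Then the upper anchor is heavy when $p\ge-1-\epsilon/2$, and the lower anchor is heavy when $p\le1+\epsilon/2$. When $p=\pm1$, the corresponding anchor has probability at least $1-0.6\epsilon$. The same holds for the column player and $q$.

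### 4.2 Evaluating the gates

The next lemma is an approximate form of the simulation of circuits by linear programs in [15]. We omit the index of the copy.

**Lemma 2.** *Fix a profile, a copy, and numbers $T\ge1$ and $\tau\in[0,\theta]$. Suppose that*

- *$|a_+-a_-|\le2T$;*
- *for each $i$, the number $Tc_i-w_i+R_i$ is at least $-Tc_i/4$, and is at most $Tc_i/4$ if $z_i>\tau$;*
- *each of the multipliers $w_i,\chi$ that exceeds $\tau$ has $h\ge-\tau$.*

*Then $\chi\le\tau$, and for all $i$,*

$$|R_i|\le Tc_i/2,\qquad w_i\le2Tc_i,\qquad z_i\le\max(0,\ell_i)+\tau.$$

*Proof.* If $R_i\ge-Tc_i/2$ and $z_i>\tau$, then $w_i\ge Tc_i/4>\tau$, so $z_i\le\ell_i+\tau$. Thus the bound on $z_i$ follows from the lower bound on $R_i$.

Since $R_n\ge-T/2$ and $\ell_n\le2$, we get $z_n\le2+\tau$. Then $h(\chi)\le\tau-\kappa<-\tau$, so $\chi\le\tau$ and $|R_n|\le Tc_n/2$.

Now proceed downwards. The bound on $R_i$ gives $w_i\le\frac54Tc_i+R_i\le2Tc_i$. The bounds on $w_i,\dots,w_n$ give $|R_{i-1}|\le2KTc_i=Tc_{i-1}/2$. ∎

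If the lemma applies to all four copies with $T\le2$, then summing the bounds on the $w_i^k$ gives

$$
K\sum_{i,k}w_i^k\le W/20,\qquad\text{and so}\qquad|D(p)-(W-b_++b_-)|\le W/10.\tag{3}
$$

### 4.3 The three equilibria

For use in Section 7, we classify slightly more than the equilibria.

**Definition 2.** A *biased equilibrium* is an equilibrium of a game obtained from $\mathcal G$ by adding a constant bonus to each pure strategy, subject to the following condition. For each player, the bonus $\mu$ of his upper anchor is nonnegative, and his other bonuses have absolute value at most $\mu/20$. Scores continue to refer to $\mathcal G$.

**Observation 2.** In a biased equilibrium, let $\alpha$ be a player's largest value of score plus bonus. Averaging over his anchors gives $\alpha\ge19\mu/40$, so $\mu/20\le\alpha/4$. Hence each of his strategies other than the upper anchor has score at most $5\alpha/4$, and has score at least $3\alpha/4\ge0$ if it is played. In particular, a positive variable has $D\le0$, and a positive multiplier has $h\ge E\ge0$.

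**Lemma 3.** *The game $\mathcal G$ has exactly three equilibria $\mathcal N_{-1},\mathcal N_0,\mathcal N_1$, at which $(p,q)$ equals $(-1,-1)$, $(0,-1)$ and $(1,1)$ respectively. They are quasi-strict, are computable in polynomial time, and satisfy $s=0$, $c(x)\le W$ and $|y|\le3W$.*

*Moreover, a biased equilibrium is one of these three if each player whose upper anchor is heavy has $\mu=0$.*

*Proof.* Consider a biased equilibrium as in the last sentence; every equilibrium is one. Let $\alpha$ and $\beta$ be the numbers of Observation 2 for the row and the column player. By the hypothesis, a heavy anchor of either kind has score at least $3\alpha/4$, respectively $3\beta/4$.

*Step 1: the variables are small.* Put $T=T_0+\alpha/M$. The scores of $o_\pm$ give $a_\pm-\omega a_\mp\le2T$, and hence $|a_+-a_-|\le2T$. We also have

$$Tc_i-w_i^k+R_i^k=(c_i/M)\bigl(\alpha-\text{score of }z_i^k\bigr).$$

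So by Observation 2, Lemma 2 applies to every copy with $\tau=0$. It gives $\chi^k=0$, $0\le Z\le2$, and by induction $z_i^k\le2K^i$. Thus $\sum c_iz_i^k\le W/30$.

If $\omega=0$, then $o_\pm>0$ implies $a_\pm>0$ and so $h(a_\pm)\ge0$. Hence $o_+\le1+Z$ and $o_-\le3-Z$.

If $\omega=1$, then $D(o_+)+D(o_-)>0$, so at most one of $o_\pm$ is positive. If $o_->0$, then $a_->0$ although $h(a_-)<0$, which is impossible. So $o_-=0$, and $o_+\le1+Z$ as before. In both cases

$$
o_\pm\le3,\qquad\lambda_+\le1+Z,\qquad\lambda_++\lambda_-\le4+\kappa.\tag{4}
$$

If $v_+>0$, then $q\ge1$. So $v_-=0$ and the upper column anchor is heavy, which gives $E(q)\ge0$ and $v_+\le2$. Symmetrically, $v_-\le2$.

Altogether $c(x)\le W$. It follows that $\rho=0$, that $T_0=1$, and that every constraint has $h\le W$. If $s>0$, then $D(s)\le0$, so some multiplier is positive. That multiplier has $E\ge0$, so $s\le W/\eta=W^4$. The row player's non-anchors therefore have total probability at most $1/W$, and one of his anchors is heavy.

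*Step 2: the multipliers are small.* Since $|y|\le H$, the heavy anchor gives $\alpha\le\frac43P|D(p)|\le5KH$. The score of the alarm then gives $D(s)\ge-7K$, so $|y|\le2W^4$. Hence the column player's non-anchors also have total probability at most $1/W$, and he too has a heavy anchor.

By (2), $\alpha,\beta\le2W^8$. So $T\le1+\theta$, and (3) holds. By Observation 2, every multiplier has $E\le\theta$, and the scores of $v_\pm$ give $|q|\le1+\theta$. Thus both column anchors are heavy.

*Step 3: the alarm is off.* We first show that $b_-=0$ and $p\le1$.

- If $b_+>0$, then $p\le\lambda_+-2\le1$. By (4), $h(b_+)+h(b_-)\le-\kappa$, so $b_-=0$.
- If $b_+=0$, then $D(p)>0$ by (3). So the upper row anchor is not heavy, and $p<-1$. By (4),
$$E(a_+)-E(b_-)=3+Z-\lambda_+-\lambda_--p+2\kappa\ge\kappa.$$
Hence $E(b_-)\le\theta-\kappa<0$, and again $b_-=0$.

The lower row anchor is therefore heavy. So $D(p)\ge0$ and $b_+\le1.1W$. Also $a_\pm\le2T$. This is immediate for $\omega=0$. For $\omega=1$, at most one of $a_\pm$ is positive, because $h(a_+)+h(a_-)=-\kappa$. Thus $|y|\le3W$, and with (3) we obtain $D(s)>0$ and $s=0$.

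Now $Z-1-p=E(a_+)+E(b_+)\le2\theta$. So $p\ge-1-2\theta$, and the upper row anchor is heavy as well. All bonuses therefore vanish, $\alpha=\beta=0$, and $D(p)=E(q)=0$.

*Step 4: the exact solution.* All constraints now have $h\le0$. With Lemma 2, this shows that every copy evaluates the circuit exactly. By (3), $b_+>0$, so $p=\lambda_+-2$. By (4) and $h(a_+)\le0$, we have $\lambda_+=1+Z$. Hence $p=Z-1=g(p,0)$, and $p\in\{-1,0,1\}$.

The value of $p$ determines all the other coordinates:

- $o_+=2+p$ and $a_+=1$. If $\omega=0$, then $o_-=2-p$ and $a_-=1$. If $\omega=1$, then $o_-=a_-=0$, with $D(o_-)=2$ and $h(a_-)=-\kappa$.
- $v_+-v_-=p-\frac12\ne0$. Exactly one of $v_\pm$ is positive, the other has $D=2$, and $q$ is the sign of $p-\frac12$.
- If $\ell_i>0$, then $z_i^k>0$ and $w_i^k=c_i+R_i^k$. If $\ell_i<0$, then $z_i^k=w_i^k=0$ and $D(z_i^k)=c_i+R_i^k$. By Lemma 1 there is no other case.
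- $b_+$ is given by $D(p)=0$. The multipliers $b_-,\chi^k,\rho$ are zero and have $h<0$.

Conversely, define the coordinates by these formulas for $p\in\{-1,0,1\}$ and $s=0$. The induction of Lemma 2 gives $|R_i^k|\le c_i/2$, and then (3) gives $0.9W\le b_+\le1.1W$ and $D(s)>0$. So we obtain a profile in which all played strategies score 0 and all others score less. It is a quasi-strict equilibrium. ∎

### 4.4 Paths cannot cross the barrier

**Definition 3.** The *box* $\mathcal B$ is the closed set of profiles with

$$
s\le1,\qquad|p|,|q|\le1+\epsilon/2,\qquad c(x),|y|\le W^7.
$$

A profile is *tame* if, with at most one exception, every pure strategy of probability greater than $W^{-15}$ has regret at most $W^9$ in $\mathcal G$.

By Observation 1, all four anchors are heavy throughout $\mathcal B$. In particular, $\mathcal B$ contains no pure profile.

**Lemma 4.** *At a tame profile in $\mathcal B$, all the inequalities defining $\mathcal B$ are strict, except possibly $s\le1$. Moreover, $(p,s)$ does not lie on the barrier.*

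*Proof.* Each player has a heavy anchor that is not the exception. By (2), all scores are therefore at most $2W^9$. All scales are at least $100W^{12}$, so

$$
D\ge-\theta\ \text{ for all variables},\qquad h\le\theta+\eta s\le2\theta\ \text{ for all multipliers}.\tag{5}
$$

These inequalities hold for the exception too. We draw the following consequences from them.

- The alarm gives $|y|\le2W^4$, so $T_0\le1+2\theta$.
- The variables $v_\pm$ give $|q|\le1+3\theta$.
- The variables $o_\pm$ give $|a_+-a_-|\le2T_0$.
- The multiplier $\rho$ gives $c(x)\le2W^6$.
- The multipliers $\chi^k$ give $z_n^k\le2+2\kappa$.

Since $h(a_+)+h(b_+)=Z-1-p$ and $h(a_-)+h(b_-)=p-(Z-1)-2\kappa$, we also have

$$
|p-(Z-1)|\le3\kappa.\tag{6}
$$

Thus $|p|\le1+5\kappa$, which completes the proof of the first assertion.

Each player's best score is nonnegative. A variable or multiplier of scale at most $M$ that exceeds $\theta$ has probability greater than $W^{-15}$. Unless it is the exception, its score is therefore at least $-W^9$, and it satisfies

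$$
D\le\theta,\qquad\text{respectively}\qquad h\ge-\theta.\tag{7}
$$

At least three copies do not contain the exception. By (5) and (7), Lemma 2 applies to them with $T=T_0$ and $\tau=\theta$. Together with (5), it shows that $|z_i^k-\max(0,\ell_i)|\le2\theta$ at each of their gates. The errors accumulate to at most $2\theta K^n\le\kappa$, so these copies have $|z_n^k-1-g(p,s)|\le\kappa$. The output of the remaining copy lies in $[0,2+2\kappa]$.

By (6), $g(p,s)=1$ implies $p\ge\frac12-4\kappa>\frac14$. Likewise $g(p,s)=-1$ implies $p\le-\frac12+5\kappa<-\frac14$. Neither is possible on the barrier. ∎

**Proposition 1.** *Consider a continuous path of profiles that starts outside $\mathcal B$ and ends in $\mathcal B$ with $s=0$. Suppose that all its points in $\mathcal B$ are tame. Then at its endpoint $p>1/40$ if $\Phi$ is true, and $p<-1/40$ if $\Phi$ is false.*

*Proof.* Consider the last time at which the path enters $\mathcal B$. One of the defining inequalities is tight there, so $s=1$ by Lemma 4. From then on, $(p,s)$ describes a path in $\mathcal R$ from the top side to the bottom side that avoids the barrier.

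Two paths in a rectangle whose endpoints alternate around the boundary must meet. So the endpoint lies to the right of $(p_0,0)$ if $\Phi$ is true, and to the left of it if $\Phi$ is false. ∎

## 5 The Lemke-Howson Algorithm

**Theorem 1.** *Given $\Phi$ and a rational $\epsilon>0$, one can construct in polynomial time a nondegenerate game $(A,B)$, and a list $\mathcal N_{-1},\mathcal N_0,\mathcal N_1$ of all its equilibria, with the following properties.*

1. *$A+B$ vanishes outside a $2\times2$ block, where it is a positive multiple of $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.*
2. *For every dropped label, the Lemke-Howson algorithm ends at $\mathcal N_1$ if $\Phi$ is true, and at $\mathcal N_{-1}$ if $\Phi$ is false.*
3. *Each player gives probability greater than $1-\epsilon$ to one pure strategy in $\mathcal N_1$, and to a different one in $\mathcal N_{-1}$.*

*The same holds with the $2\times2$ identity matrix in property 1. In particular, it is PSPACE-complete to find any Lemke-Howson solution of a nondegenerate game of rank 1.*

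*Proof.* We may decrease $\epsilon$ to a power of $1/2$ that is at most $1/8$. Take $\mathcal G$ with $S=M$, and with $\omega=1$ or $\omega=0$ according to the desired block (1). Apply Lemma 5 of the Appendix with accuracy $H^{-2}$.

The resulting game is nondegenerate and has the same sum of payoff matrices. Its regrets differ from those of $\mathcal G$ by at most 1. It has exactly three equilibria, for which we keep the names of Lemma 3. They lie in $\mathcal B$, have $s=0$, and have $p$ within $1/100$ of $-1$, $0$ and $1$. Property 3 follows from Observation 1.

Every $k$-almost equilibrium of the new game is tame. A Lemke-Howson path starts at a pure profile, which lies outside $\mathcal B$. So Proposition 1 gives property 2. ∎

The proof allows $k$ to change along the path. Two of the three equilibria are therefore unreachable even if the algorithm may switch labels, which gives the disconnected graph asked about in [17]. By property 3, it is also PSPACE-hard to approximate either player's strategy in a Lemke-Howson solution within total variation distance $\frac12-\epsilon$.

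Unless $\mathrm{PSPACE}=\mathrm P^{\mathrm{NP}}$, the block cannot be made smaller.

**Proposition 2.** *Let $(A,B)$ be nondegenerate, and suppose that the nonzero entries of $A+B$ lie in one row or one column. Then a Lemke-Howson solution can be found in polynomial time, given either an NP oracle or the list of all equilibria.*

*Proof.* By symmetry, let $A+B$ vanish outside column $j$, and call that column $\mathbf a$. Write profiles as pairs of probability vectors $(\sigma,\sigma')$. We show that the solution for label $j$ is the unique equilibrium that maximizes $\mathbf a^\top\sigma$. This equilibrium can be picked from the list, or found by binary search with an NP oracle.

Let $\mathcal Z_t$ be the zero-sum game in which the column player receives $-\sigma^\top A\sigma'+t\sigma'_j$. A profile is an equilibrium of $\mathcal Z_t$ exactly when it is an equilibrium of $(A,B)$ with a bonus of $t-\mathbf a^\top\sigma$ for column $j$. If this bonus is nonnegative, the profile is a $j$-almost equilibrium.

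Each point of the Lemke-Howson path for $j$ becomes an equilibrium when column $j$ receives its regret as a bonus. At the initial pure profile, every larger bonus works too. Let $t_0$ be the value of $\mathbf a^\top\sigma$ at the endpoint. By continuity, for every $t\ge t_0$ the path contains an equilibrium of $\mathcal Z_t$ with $\mathbf a^\top\sigma\le t$.

Now let $\mathcal N$ be an equilibrium of $(A,B)$ with $\mathbf a^\top\sigma=t\ge t_0$. It is an equilibrium of $\mathcal Z_t$. The equilibria of $\mathcal Z_t$ with $\mathbf a^\top\sigma\le t$ form a convex set of $j$-almost equilibria. This set contains $\mathcal N$ and meets the path. Hence $\mathcal N$ is the endpoint. ∎

## 6 The Linear Tracing Procedure

**Theorem 2.** *Given $\Phi$ and a rational $\delta>0$, one can construct in polynomial time a nondegenerate game that is zero-sum in all cells but one, and a list $\mathcal N_{-1},\mathcal N_0,\mathcal N_1$ of all its equilibria, with the following property. For every prior that gives one designated row probability at least $\delta$, every tracing path ends at $\mathcal N_1$ if $\Phi$ is true, and at $\mathcal N_{-1}$ if $\Phi$ is false. So does the Lemke-Howson path that drops the designated row.*

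*In particular, linear tracing from the uniform prior is PSPACE-complete for these games.*

*Proof.* Take $W\ge100/\delta$, $\omega=0$ and $S=M$. The designated row is the alarm. Delete row $o_-$ and columns $a_-,b_-$ from $\mathcal G$. The only cell that is not zero-sum is then $(o_+,b_+)$.

Lemma 3 holds for this game with the same proof, on setting $o_-=a_-=b_-=0$ and omitting the assertions about these three strategies. Perturb the game as in Theorem 1.

Follow the blended profile along a tracing path. It satisfies $s\ge(1-t)\delta H$. So it starts outside $\mathcal B$, and inside $\mathcal B$ we have $1-t\le W^{-15}$. At its points in $\mathcal B$, therefore,

$$
\text{every strategy of probability greater than }W^{-15}\text{ is a best response in the perturbed game.}\tag{8}
$$

The Lemke-Howson path that drops the alarm also satisfies (8), since the alarm has probability at most $1/H$ in $\mathcal B$.

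It remains to prove Lemma 4 for profiles that satisfy (8), as Proposition 1 then applies as before. Such profiles are tame with no exception. As $a_-=0$, the bound on $|a_+-a_-|$ follows from $o_+$ alone. The only other use of the deleted strategies was for the upper bound on $p$ in (6). We recover that bound as follows.

Lemma 2 applies to all four copies, so (3) holds. Both row anchors are best responses in the perturbed game, so $|D(p)|\le1$ and $b_+\ge W/2$. By (7), $h(b_+)\ge-\theta$.

Next, (5) gives $o_+\ge1-2\theta$. By (7) we get $D(o_+)\le\theta$, so $a_+\ge1-\theta$ and $h(a_+)\ge-\theta$. Adding the bounds on $h(a_+)$ and $h(b_+)$ gives $p\le Z-1+2\theta$, as required.

The number of rows does not depend on $\delta$, so $\delta$ can be chosen to cover the uniform prior. ∎

The games of Theorem 1, with $W\ge100/\delta$, have the same tracing property, since (8) implies tameness.

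They are also hard for the homotopy underlying the global Newton method [10]. This adds a vector $t\gamma$ of bonuses to the pure strategies, and follows equilibria from large $t$ to $t=0$. Suppose that the entries of $\gamma$ for the two row anchors differ by at least $\delta\|\gamma\|_\infty>0$. In $\mathcal B$ both anchors are played, so (2) gives

$$t\|\gamma\|_\infty\le(2W^8+1)/\delta\le W^9/30.$$

Thus the path starts outside $\mathcal B$ and is tame inside it, and Proposition 1 applies.

## 7 From Large Payoffs to Bounded Payoffs

**Theorem 3.** *Consider games with integer payoffs of absolute value at most $322$, for which $A+B$ is $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ padded with zeros. For these games it is PSPACE-complete to find any Lemke-Howson solution under the lexicographic rule. It is also PSPACE-complete to find the endpoint of any tracing path from the uniform prior. The same holds with the $2\times2$ identity matrix.*

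The rest of this section proves the theorem. We replace the upper anchor of each player by many clones. Differences between the probabilities of these clones carry out, by repeated halving, the multiplication by the payoff matrix of $\mathcal G$.

### 7.1 The construction

Let $\mathcal G=(A,B)$ have $\epsilon=1/8$ and $S=H$, and put $\Gamma=160$. The number of strategies in the game $\mathcal G'$ below is polynomial in $|\Phi|$ and $\log W$. We take $W$ large enough that this number is at most $W$.

At a pure profile of $\mathcal G$, the terms of $U-V$ without a multiplier sum to at most $2WH$ in absolute value. The term with a multiplier is at most $2MH$ in absolute value; for $b_\pm$ this uses $\eta H=M$. So $|A_{ij}|/H^2\le3W^{-3}$. The entries of $A$ are dyadic. Using the binary expansions of their absolute values, we can write

$$
W\Gamma A_{ij}/H^2=\sum_{l=1}^L2^{-l}A^{(l)}_{ij},\qquad A^{(l)}_{ij}\in\{-1,0,1\},
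$$

with $L$ polynomial. Each of these sums has absolute value at most $1/W$.

Introduce *nodes* $(i,1),\dots,(i,L)$ for each row $i$, and $(j,1),\dots,(j,L')$ for each column $j$, where $2^{L'}=W$. Define a square matrix $Q$, indexed by the nodes, by

$$
\begin{aligned}
(Qu)_{i,l}&=2u_{i,l}-u_{i,l-1}\qquad(\text{with }u_{i,0}=0),\\
(Qu)_{j,L'}&=2u_{j,L'}-\textstyle\sum_{i,l}A^{(l)}_{ij}u_{i,l},\\
(Qu)_{j,l}&=2u_{j,l}-u_{j,l+1}\qquad(l<L').
\end{aligned}
$$

Let $J$ be the 0/1 matrix that sends the unit vector of row $i$ to that of node $(i,1)$. Let $O$ do the same for column $j$ and node $(j,1)$.

Solving a system with matrix $Q$ halves the values along each row chain, combines them according to the digits, and halves them along each column chain. Consequently,

$$
J^\top Q^{-\top}O=\Gamma A/H^2,\tag{9}
$$

and every entry of $Q^{-1}$ has absolute value at most 1. Moreover, every column of $Q^{-1}J$ and of $Q^{-\top}O$ has $\ell_1$-norm at most 2. In a column of $Q^{-1}J$, the row's own chain contributes at most 1 and each column chain at most $1/W$. In a column of $Q^{-\top}O$, the column's own chain contributes at most 1 and each row node at most $1/W$.

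To obtain $\mathcal G'$, replace each player's upper anchor by *clones* $(e,+)$ and $(e,-)$, one pair for each node $e$. Merging the clones projects a profile of $\mathcal G'$ to a profile $(\sigma,\sigma')$ of $\mathcal G$, written as probability vectors. Let $u_e$ be the row player's probability of $(e,+)$ minus his probability of $(e,-)$. Define $u'_e$ in the same way for the column player. The row player receives

$$
\Pi=u^\top O\sigma'+u'^\top(J\sigma-\Gamma Qu),
$$

and the column player receives $-\Pi+\sigma^\top(A+B)\sigma'/H^2$. These expressions are bilinear. The payoffs are integers of absolute value at most $2\Gamma+2=322$, and by (1) their sum has the required form.

Define the two players' *residuals*

$$r=O\sigma'-\Gamma Q^\top u',\qquad r'=\Gamma Qu-J\sigma,$$

and let $\|\cdot\|$ be the maximum norm. Then

$$
u=Q^{-1}(J\sigma+r')/\Gamma,\qquad u'=Q^{-\top}(O\sigma'-r)/\Gamma.\tag{10}
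$$

Substituting these into the payoffs and using (9) gives the following.

**Observation 3.** A row of $\mathcal G'$ that projects to row $i$ earns $(A\sigma')_i/H^2+\nu_i$, where $|\nu_i|\le2\|r\|/\Gamma$. If it is the clone $(e,\pm)$, it earns an additional $\pm r_e$. The same holds for columns, with $(B^\top\sigma)_j/H^2$, errors $\nu'_j$ and residual $r'$.

**Observation 4.** Suppose that a player's upper anchor is heavy in the projection, that all his played clones are best responses, and that his opponent's residual has norm at most $10W^{-3}$. Then his own residual is zero.

To see this for the row player, note that (10) gives

$$\|u\|_1\le(2+W^2\|r'\|)/\Gamma\le3/\Gamma<\epsilon/5.$$

The clones have total probability greater than $\epsilon/5$, so both members of some pair $(e,\pm)$ are played. Both are best responses, so $r_e=-r_e=\|r\|$.

### 7.2 Equilibria and paths

*Every equilibrium of $\mathcal G'$ projects to one of $\mathcal N_{-1},\mathcal N_0,\mathcal N_1$.* By Observation 3, the projection is a biased equilibrium. The row player's bonuses are $H^2\nu_i$, with an extra $H^2\|r\|$ for the upper anchor, and the column player's are analogous.

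Let $m$ and $m'$ be the two players' total probabilities of clones. Played clones are best responses, so $u^\top r=m\|r\|$ and $u'^\top r'=m'\|r'\|$. Adding the two expected payoffs, as given by Observation 3, yields

$$
m\|r\|+m'\|r'\|=-\sigma^\top\nu-\sigma'^\top\nu'\le2(\|r\|+\|r'\|)/\Gamma.\tag{11}
$$

If $\|r\|>10W^{-3}$, then the best row clone beats every row that is not a clone, so $m=1$.

If $\|r'\|>10W^{-3}$, then for the same reason the column player uses only clones and $b_\pm$. Then $D(o_\pm)>0$, so $o_\pm=0$ by Observation 2. Against such a row strategy the game is zero-sum, so the best clone beats $b_\pm$ as well, and $m'=1$.

Hence, if the larger of the two residual norms exceeded $10W^{-3}$, it would appear with coefficient 1 on the left of (11). This is impossible. By Observation 4, a player whose upper anchor is heavy therefore has residual zero, and so has $\mu=0$. Lemma 3 gives the assertion.

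*The projected paths are tame in $\mathcal B$.* Consider a point of a Lemke-Howson path of $\mathcal G'$, or a blended profile on a tracing path, whose projection lies in $\mathcal B$. In the second case the prior gives the alarm probability at least $1/W$, so $1-t\le W^{-15}$. In both cases, every strategy of $\mathcal G$ with probability greater than $W^{-15}$ is the projection of a best response, except possibly the projection of the dropped label.

If a player's lower anchor is a best response, compare it with his best clone. By (2) and Observation 3, his residual has norm at most $3W^8/H^2$. This covers both players, unless the dropped label is a lower anchor. In that case it covers the opponent, and Observation 4 shows that the remaining residual is zero.

By Observation 3, every best response in $\mathcal G'$ then projects to a strategy with regret at most $4W^8$ in $\mathcal G$. So the projection is tame.

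Finally, the projected paths start outside $\mathcal B$, either at a pure profile or with $s\ge H/W$. By Proposition 1 they end at $\mathcal N_1$ if $\Phi$ is true, and at $\mathcal N_{-1}$ otherwise. This proves Theorem 3. ∎

## 8 Discussion and Open Problems

The equilibrium chosen by these methods is hard to predict even when the game is almost zero-sum and its three equilibria are known. Proposition 1 uses only continuity and a weak best-response condition, so it may apply to other methods in rank 1.

We leave three questions open.

- The games of Theorem 3 are degenerate. Can bounded payoffs be combined with nondegeneracy and three equilibria, and can the payoffs be restricted to $\{-1,0,1\}$?
- Does Theorem 1 hold for symmetric games of rank 1?
- Is the upper bound of Proposition 2 tight?

## References

1. A. Adler, C. Daskalakis and E. D. Demaine. The complexity of Hex and the Jordan curve theorem. *ICALP*, 2016.
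2. I. Adler, C. H. Papadimitriou and A. Rubinstein. On simplex pivoting rules and complexity theory. *IPCO*, 2014.
3. B. Adsul, J. Garg, R. Mehta, M. Sohoni and B. von Stengel. Fast algorithms for rank-1 bimatrix games. *Operations Research* 69, 2021.
4. X. Chen, X. Deng and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *Journal of the ACM* 56(3), 2009.
5. C. Daskalakis, P. W. Goldberg and C. H. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM Journal on Computing* 39(1), 2009.
6. J. Fearnley and R. Savani. The complexity of the simplex method. *STOC*, 2015.
7. A. Ghosh, P. W. Goldberg and A. Hollender. The complexity of computing a unique Nash equilibrium. arXiv:2612.13114, 2026.
8. P. W. Goldberg. The complexity of the path-following solutions of two-dimensional Sperner/Brouwer functions. arXiv:1506.04882, 2015.
9. P. W. Goldberg, C. H. Papadimitriou and R. Savani. The complexity of the homotopy method, equilibrium selection, and Lemke-Howson solutions. *FOCS*, 2011; arXiv:1006.5352.
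10. S. Govindan and R. Wilson. A global Newton method to compute Nash equilibria. *Journal of Economic Theory* 110, 2003.
11. J. C. Harsanyi and R. Selten. *A General Theory of Equilibrium Selection in Games*. MIT Press, 1988.
12. P. J.-J. Herings and R. Peeters. Homotopy methods to compute equilibria in game theory. *Economic Theory* 42, 2010.
13. R. Kannan and T. Theobald. Games of fixed rank: a hierarchy of bimatrix games. *Economic Theory* 42, 2010.
14. C. E. Lemke and J. T. Howson. Equilibrium points of bimatrix games. *Journal of the SIAM* 12(2), 1964.
15. R. Mehta. Constant rank bimatrix games are PPAD-hard. *STOC*, 2014.
16. R. Savani and B. von Stengel. Hard-to-solve bimatrix games. *Econometrica* 74(2), 2006.
17. T. Theobald. Enumerating the Nash equilibria of rank 1-games. arXiv:0709.1263, 2007.
18. B. von Stengel. Computing equilibria for two-person games. *Handbook of Game Theory*, vol. 3, chapter 45, 2002.

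## Appendix: removing degeneracy

**Lemma 5.** *Let $(A,B)$ be a rational game with finitely many equilibria, all quasi-strict, and let a positive rational accuracy be given. One can compute in polynomial time a matrix $\Delta$, with entries in $[0,1]$, such that $(A+\Delta,B-\Delta)$ is nondegenerate and its equilibria correspond one-to-one to those of $(A,B)$. Corresponding equilibria have the same supports, can be computed from these supports in polynomial time, and agree in each probability up to the given accuracy.*

*Proof.* Let $\Delta=\xi C$, where $C_{ij}=1/(i+j)$. We show that each requirement holds for all $\xi$ with $0<\xi\le2^{-N}$, where $N$ is a suitable polynomial in the input length.

*Nondegeneracy.* Let $C'$ be a $(k+1)\times k$ submatrix of $C$. Then $\det[C'\mid\mathbf 1]\ne0$, because a nonzero rational function $\gamma_0+\sum_j\gamma_j/(t+j)$ with at most $k$ poles has at most $k$ zeros.

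For the corresponding submatrix $A'$ of $A$, it follows that $\det[A'+\xi C'\mid\mathbf 1]$ is a nonzero polynomial in $\xi$. Its coefficients have polynomial bit length, so it has no root in $(0,2^{-N}]$. Hence no mixture of $k$ columns makes $k+1$ rows indifferent. The same argument applies to $(B-\xi C)^\top$.

*The old equilibria persist.* Let an equilibrium of $(A,B)$ have supports $I,I'$. Consider the linear system, in the probabilities on $I'$ and the row player's payoff, which says that the rows in $I$ earn this payoff and that the probabilities sum to 1. Its solution is unique, since otherwise quasi-strictness would give a segment of equilibria. The same is true for the other player.

So $|I|=|I'|$, and both systems are square and nonsingular. By Cramer's rule, the perturbation keeps them nonsingular and moves their solutions by at most $2^{\mathrm{poly}}\xi$. The positive probabilities and the positive regrets are at least $2^{-\mathrm{poly}}$. Hence the perturbed game has exactly one equilibrium with these supports, and it is as close as required.

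*No new equilibria appear.* For any pair $I,I'$, consider the profiles supported within $I,I'$, and minimize the largest regret in $(A,B)$ of a strategy in $I$ or $I'$. This is a linear program, so its optimum is either 0 or at least $2^{-\mathrm{poly}}$.

If the perturbed game has an equilibrium with supports $I,I'$, then the optimum is at most $\xi$, and hence 0. So $(A,B)$ has an equilibrium supported within $I,I'$ at which all strategies of $I$ and $I'$ are best responses. By quasi-strictness, its supports are exactly $I,I'$. ∎
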